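# Communication using Compound Signals from Generalized Synchronizable Chaotic Systems: Exact Conditions on the Key Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which encryption key functions can be used to communicate through the compound signal of an unaltered, self-synchronizing drive-auxiliary system. Weak messages can be recovered exactly if and only if the compound signal is detectable. Messages of arbitrary amplitude can be recovered if and only if, in addition, the signal keeps or reverses the order of the equilibria. The second condition is void under periodic forcing. Synchronization is global, exponential and robust to channel noise. For Chua's circuit with a Murali-Lakshmanan-Chua auxiliary circuit, we verify the criterion for every nonlinear key proposed by Murali and Lakshmanan. With a Lorenz auxiliary system, we show that their transmitter can send the same signal for two different messages.

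&nbsp;

A chaotic system can synchronize a copy of itself through one scalar signal [1], and this signal can carry a message [2]. Recovery becomes exact when the message is also injected into the drive [3,4]. The drive signal may be transformed before transmission and restored at the receiver [5,6]. Murali and Lakshmanan [7] combined this idea with generalized synchronization [8]. They added to the drive signal an *encryption key function* of the drive and auxiliary variables, which leaves the drive unaltered. They proved global synchronization for one linear key, simulated other cases, and suggested that the key may be chosen freely.

Other work gives partial answers. The inverse system approach [9] applies when the given transmitter has a stable inverse. Observer designs [10–12] give sufficient conditions for drives and outputs of special form. Embedding and observer theorems [13,14] recover the state from a general scalar signal, but do not separate an arbitrary message from it. To our knowledge, no necessary and sufficient condition on the key is known.

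We give such a condition here. It rests on a general fact, Lemma 3 below: two detectable outputs of a flow that order the equilibria alike are related by a causal filter with a stable causal inverse. Its closest linear relative is the parity interlacing theorem of Youla, Bongiorno and Lu [15]. Fixed points are also the only obstruction in the Bebutov-Kakutani theorem on representing a flow by scalar signals [16]. Nonlinear filters with causal Lipschitz inverses are studied for learning and control in [17]. Our proof borrows envelope detection from amplitude modulation, McShane's extension formula [18], and the standard device of cutting an isotopy into small steps.

The scheme is as follows. Let $X=(y,z)$ collect the drive and auxiliary variables, and let $s(t)$ be the message.

**drive-auxiliary system:**
$$\dot X=\Phi(X,v),\qquad v=y_1+s. \tag{1}$$

**response-auxiliary system and recovered signal:**
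$$\dot X_r=\Phi(X_r,v_r),\qquad r=v_r-y_{1r}. \tag{2}$$

In [7] one transmits $d=v+h(X)$, where $h$ is the key, and sets $v_r=d-h(X_r)$. The drive there contains two mutually synchronized copies of the $y$ circuit, of which we keep one.

We take $\Phi$ locally Lipschitz and put $f(X)=\Phi(X,y_1)$. If the system is periodically forced, we append the clock $(\cos\omega t,\sin\omega t)$ to $X$. As in [7], all solutions then share the same clock.

Let $\mathcal A$ be a compact invariant set of $f$, such as the chaotic attractor, and let $\Omega$ be the set of orbits in it. We assume that the set $E$ of equilibria in $\mathcal A$ is finite and nondegenerate: $|f(p)|\ge c|p-e|$ for $p\in\mathcal A$ near $e\in E$. Under forcing, $E$ is empty.

Signals are bounded measurable functions on $\mathbb R$. For a fixed rate $\mu>0$ put
$$\|u\|_t=\operatorname*{ess\,sup}_{t'\le t}\,e^{-\mu(t-t')}|u(t')| .$$
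We often use the fact that a bound $|u(t)|\le C\|u'\|_t$ for all $t$ implies $\|u\|_t\le C\|u'\|_t$.

We assume that the scheme without a key synchronizes. That is, bounded inputs $v$ and initial states give uniformly bounded solutions of $\dot X=\Phi(X,v)$, and
$$|X(t)-X'(t)|\le C\big(e^{-\mu(t-t_0)}|X(t_0)-X'(t_0)|+\|v-v'\|_t\big),\quad t\ge t_0, \tag{3}$$
where $C$ depends only on the bounds. We verify this below for both examples of [7].

A *filter* is a map $U$ of signals that commutes with time shifts and satisfies $\|Uv-Uv'\|_t\le C\|v-v'\|_t$ for all $t$. Under forcing, only shifts by whole periods are meant. The constant may depend on a bound for $v$ and $v'$. This is a Lipschitz form of fading memory [19]. We now allow arbitrary filters at the two ends of the channel.

**compound drive signal and regenerated drive signal:**
$$d=Uv,\qquad v_r=Vd. \tag{4}$$

Put $H=y_1+h$. The pair $(U,V)$ is a *link for the key $h$* if

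- $U$ maps the signal $y_1(X(\cdot))$ to $H(X(\cdot))$ for every $X\in\Omega$, so that the carrier is exactly the compound signal of [7];
- $VUv=v$ for every signal $v$.

It is a *weak link* if, for some $s_0>0$, the second property holds whenever $|s|\le s_0$ and $\operatorname{dist}(X,\mathcal A)\le s_0$ at all times. This is the regime of small messages near an attractor.

The form (4) loses no generality. By (3), each $v$ determines a unique bounded solution $X$, and both $X$ and $s$ are filters of $v$. A transmitter that filters $X$ and $s$ is thus a filter of $v$, and a receiver that recovers them recovers $v$.

Every link synchronizes globally. Let the drive run on a bounded trajectory, start the receiver at $t=0$ in any state, and add bounded noise $n$ to $d$. A wrong initial memory in a filter acts as a bounded disturbance confined to $t<0$. The filter inequality and (3) then give, for almost every $t\ge0$,
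$$|X_r(t)-X(t)|+|r(t)-s(t)|\le C\big(e^{-\mu t}+\|n\|_t\big). \tag{5}$$
The same holds for a weak link in its regime.

For $X,X'\in\Omega$ write $\delta=X-X'$ and $\Delta G=G(X)-G(X')$. A function $G$ is *detectable* if
$$\|\delta\|_t\le C\|\Delta G\|_t\qquad\text{for all }X,X'\in\Omega\text{ and all }t. \tag{6}$$
This is a form of incremental output-to-state stability [20]. We say that $H$ satisfies the *order condition* if it is one-to-one on $E$ and orders $E$ as $y_1$ does, or in the opposite way. A detectable function is one-to-one on $E$, so this is a further restriction only when $\mathcal A$ contains at least three equilibria.

**Theorem.** *Let $h$ be twice continuously differentiable.*

*(i) A weak link for $h$ exists if and only if $H$ is detectable.*

*(ii) A link for $h$ exists if and only if $H$ is detectable and satisfies the order condition.*

*(iii) If $H$ satisfies the order condition, detectable or not, there are links for keys arbitrarily close to $h$ on $\mathcal A$ in which $U$ and $V$ are finite systems of ordinary differential equations. Here $h$ need only be continuous. Under forcing this applies to every continuous key.*

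**necessity:** Letting $t_0\to-\infty$ in (3) shows that $y_1$ is detectable. In a link or a weak link, $V$ maps $H(X)$ to $y_1(X)$. Hence $\|\Delta y_1\|_t\le C\|\Delta H\|_t$, and $H$ is detectable.

In the autonomous case $U$ commutes with all shifts, so it maps constants to constants. In a link, the resulting map of $\mathbb R$ is continuous and one-to-one, hence strictly monotone. It takes $y_1(e)$ to $H(e)$ for $e\in E$, which gives the order condition.

**oscillating key functions:** For sufficiency we join $y_1$ to $H$ by a path of detectable functions. The straight path may fail, so we add rapid oscillations whose envelopes reveal the state. Call $G$ *regular* if $G$ and its derivative $\dot G$ along the flow are Lipschitz on $\mathcal A$. Both $y_1$ and $H$ are regular.

**Lemma 1.** *There are regular functions $a_1,\dots,a_N\ge0$, vanishing on $E$, with the following properties.*

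*(a) The sum $\sum_i|a_i(p)-a_i(p')|$ is at least $c_1|p-p'|$ when $|p-p'|\le R_1$, for some $c_1,R_1>0$. For $p\ne p'$ it vanishes only if both points lie in $E$.*

*(b) For every small $\eta>0$ there is $w:\mathcal A\setminus E\to[0,1]$ that takes both values $0$ and $1$ along each nonconstant orbit in each time interval of length $\eta$. Each $a_iw$, extended by zero on $E$, is regular.*

*Proof.* Work in a ball containing $\mathcal A$. Put $\rho(p)=\prod_{e\in E}|p-e|$, with $\rho=1$ if $E$ is empty, and put $u_e=(p-e)/|p-e|$. Then $|f|\le C\rho$.

Suppose $g$ is bounded and smooth off $E$, with $|\nabla g|\le C/\rho$ and $|\nabla^2g|\le C/\rho^2$. Then $|\nabla(\rho g)|\le C$ and $|\nabla^2(\rho g)|\le C/\rho$. So $\rho g$ and $\nabla(\rho g)\cdot f$ have bounded gradients almost everywhere and tend to zero at $E$. Thus $\rho g$ is regular.

Take for the $a_i$ the functions $\rho\,(M_0+g)$, where $g$ runs through $0$, the coordinates of $p$, and the coordinates of the $u_e$, and where $M_0>\max|g|$. They determine $\rho$, $\rho p$ and $\rho u_e$ linearly. Off $E$, the first two determine $p$ smoothly. Near $e$, the map $\rho u_e$ is $p-e$ times a smooth positive function, so it is a local diffeomorphism. Compactness gives (a).

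For (b), let $\theta=(\theta_k)$ list the coordinates of $p$, the coordinates of the $u_e$, and the functions $\log|p-e|$. Their derivatives obey the bounds imposed on $g$ above. Hence $\dot\theta$ is bounded, and is uniformly Lipschitz in time along orbits. Also $|\dot\theta|\ge c>0$ on $\mathcal A\setminus E$. Away from $E$ this holds because $f\neq0$. Near $e$ it follows from nondegeneracy and the identity
$$\frac{|f|^2}{|p-e|^2}=\Big(\frac{d}{dt}\log|p-e|\Big)^2+|\dot u_e|^2 .$$

Put $S(\theta)=\sum_k2^k\cos\theta_k$. This function is not constant on any line segment. Indeed, along a line the terms of highest frequency cannot cancel, because the largest of their weights exceeds the sum of the others. By periodicity and compactness, $S$ varies by at least some $\gamma_0>0$ on every segment of length $c$.

For $0\le x\le1$,
$$\theta(t+\eta x)/\eta=\theta(t)/\eta+x\dot\theta(t)+O(\eta).$$
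So for small $\eta$, the function $S(\theta/\eta)$ varies by at least $\gamma_0/2$ in each time interval of length $\eta$. Then $w=\sin^2\!\big(2\pi S(\theta/\eta)/\gamma_0\big)$ takes both values $0$ and $1$ there. The products $a_iw$ are again of the form $\rho g$. ∎

**Lemma 2.** *Let $G^0,G^1$ be regular. Put $G_\tau=(1-\tau)G^0+\tau G^1$ and*
$$Z=\|\Delta G_\tau\|_t+\kappa\sum_i\|\Delta a_i\|_t .$$
*Suppose that $\|\delta\|_t\le C_0Z$ for all pairs of orbits, all $t$, and all $(\tau,\kappa)$ in a set $\Pi\subset[0,1]^2$. Then there is a regular $P$ with $0\le P\le\sum_ia_i$ such that, on $\Pi$,*
$$Z\le 10\cdot2^N\,\|\Delta(G_\tau+\kappa P)\|_t . \tag{7}$$

*Proof.* Let $G$ be regular, let $a=\kappa a_i$, and take $w$ from Lemma 1 with $e^{\mu\eta}\le2$. Let $\Lambda$ be a Lipschitz constant for both $\dot G$ and $\dot G+\dot a$. We claim that
$$\max\big(\|\Delta G\|_t,\ \|\Delta(G+a)\|_t\big)\le2\|\Delta(G+aw)\|_t+2\eta\Lambda\|\delta\|_t . \tag{8}$$

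Fix $t_1\le t$. Exchanging the orbits if necessary, assume $\Delta G(t_1)\ge0$. Choose $t_2\in[t_1-\eta,t_1]$ at which $aw$ vanishes on $X'$. Since $aw\ge0$,
$$\Delta(G+aw)(t_2)\ge\Delta G(t_2)\ge\Delta G(t_1)-\eta\Lambda\max_{[t_2,t_1]}|\delta| .$$
Multiplying by $e^{-\mu(t-t_1)}$ gives the bound for $G$. For $G+a$, write $G+aw=(G+a)-a(1-w)$ and choose $t_2$ at which $a(1-w)$ vanishes on $X$. The same argument proves the rest of (8).

Now put $\zeta=1/(10\cdot2^NC_0)$ and $G^{[i]}=G_\tau+\kappa\sum_{j\le i}a_jw_j$. Choose $w_1,\dots,w_N$ in turn. The constant $\Lambda$ for $G^{[i-1]}$ and $\kappa a_i$ is uniform in $(\tau,\kappa)$ and depends only on the earlier choices. So we can choose $w_i$ with $2\eta\Lambda\le\zeta$.

With $B_i=\|\Delta G^{[i]}\|_t+\zeta\|\delta\|_t$, inequality (8) gives $B_{i-1}\le2B_i$ and $\kappa\|\Delta a_i\|_t\le4B_i$. For $P=\sum_ia_iw_i$ we obtain
$$Z\le5\cdot2^NB_N\le5\cdot2^N\|\Delta(G_\tau+\kappa P)\|_t+Z/2 ,$$
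which is (7). ∎

**key filters:** Each small step along the path can be carried out by an invertible filter.

**Lemma 3.** *Let $G^0,G^1$ be regular and detectable, and let them order $E$ in the same way. Then there is a filter $U$, whose inverse is also a filter, that maps $G^0(X)$ to $G^1(X)$ for all $X\in\Omega$.*

*Proof.* Let $\Pi$ be the path formed by the sides $\tau=0$, $\kappa=1$ and $\tau=1$ of the square. The hypothesis of Lemma 2 holds on $\tau=0$ and $\tau=1$ by detectability. On $\kappa=1$ we use that every $G_\tau$ is one-to-one on $E$. Lemma 1(a) and compactness then give
$$|\delta(t)|\le C_0\Big(|\Delta G_\tau(t)|+\sum_i|\Delta a_i(t)|\Big). \tag{9}$$
By (7), the functions $G_\tau+\kappa P$ on $\Pi$ satisfy (6) with a common constant $C_1$. They run from $G^0$ to $G^1$.

Divide the path into finitely many steps $G\to G+Q$ in which $Q$ has Lipschitz constant at most $1/(2C_1)$. Then $|\Delta Q(t)|\le\frac12\|\Delta G\|_t$. Define
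$$K[v](t)=\min_{X\in\Omega}\Big\{Q(X(t))+\tfrac12\|v-G(X)\|_t\Big\}. \tag{10}$$
This is measurable in $t$, because the functions in braces become nondecreasing when a common multiple of $t$ is added. The same remark applies to the infima below. Formula (10) commutes with shifts and gives
$$K[G(X)]=Q(X),\qquad |K[v](t)-K[v'](t)|\le\tfrac12\|v-v'\|_t .$$

Thus $I+K$ is a filter taking $G(X)$ to $(G+Q)(X)$. For any signal $d$, the feedback equation $v=d-K[v]$ has a unique bounded solution, by contraction in the supremum norm. Two such solutions satisfy $\|v-v'\|_t\le2\|d-d'\|_t$, so the inverse is a filter. Let $U$ be the cascade of these stages. ∎

Applying Lemma 3 to $y_1$ and $\pm H$, and changing the sign of $U$ if necessary, completes the proof of (ii). No part of the rate $\mu$ is lost in the construction.

**finite circuits:** To prove (iii), approximate $H$ by a polynomial $\tilde H$ that satisfies the order condition. By the argument for (9), Lemma 2 applies to $G^0=G^1=\tilde H$ with any fixed $\kappa>0$. So $\tilde H+\kappa P$ is regular and detectable, agrees with $\tilde H$ on $E$, and is close to $H$ when $\kappa$ is small. Take the cascade of Lemma 3 for this function.

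For integers $\nu>\mu$ and $j\ge1$, consider the ladder of $j$ first-order lags
$$\ell_{\nu j}=\Big(\frac{\nu-\mu}{d/dt+\nu}\Big)^{j}.$$
Its kernel is positive, and its integral against $e^{\mu t}$ is one. Hence $|\ell_{\nu j}u(t)|\le\|u\|_t$. For continuous $u$ we have $\ell_{\nu j}u(t)\to e^{-\mu x}u(t-x)$ as $\nu\to\infty$ and $j/\nu\to x$. So $\|u\|_t=\sup_{\nu,j}|\ell_{\nu j}u(t)|$ for such $u$.

In (10), replace the norm by the maximum over finitely many ladders. The Lipschitz bound $\frac12$ survives, so each stage remains exactly invertible. The stage and its inverse are now finite systems of differential equations with a static Lipschitz nonlinearity. Wrong initial values in the ladders cause disturbances of order $e^{-\mu t}$, so (5) persists.

By Dini's theorem, the new $K[G(X)]$ tends uniformly to $Q(X)$ as more ladders are used. The number of stages is fixed and each is Lipschitz, so the carrier is as close to $H$ as we wish. By shift invariance it is a function of $X(t)$, and this function defines the nearby key. This proves (iii).

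**weak messages:** It remains to prove sufficiency in (i). By (ii) we may assume that the system is autonomous. Choose $\lambda>0$ so small that $Q=\lambda h$ satisfies
$$|Q(p)-Q(p')|\le\frac1{40\cdot2^N}\sum_i|a_i(p)-a_i(p')|\qquad\text{for }|p-p'|\le R_1 .$$
Apply Lemma 2 to $\lambda y_1$ and $\lambda H$, with $\Pi=\{(0,1),(1,1)\}$. Then $G=\lambda y_1+P$ and $G+Q$ are detectable. By (7), there is $R>0$ such that
$$|\Delta Q(t)|\le\tfrac14\|\Delta G\|_t\qquad\text{whenever }\|\Delta G\|_t\le3R. \tag{11}$$
Lemma 3 gives invertible filters $U_1$, taking $y_1$ to $G$, and $U_2$, taking $G+Q$ to $H$. We need one stage between them.

Put $M=\max_{\mathcal A}|Q|$ and $\varphi(x)=x/2+(2M/R)\max(x-R,0)$. Define $K$ by (10), with $\varphi(\|\cdot\|_t)$ in place of $\frac12\|\cdot\|_t$. It is a filter with constant $L=\frac12+2M/R$. For $0<\gamma\le R/10$, let $\mathcal N$ be the set of signals $v$ such that for each $t$ some $Y\in\Omega$ has $\|v-G(Y)\|_t\le\gamma$.

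Let $v\in\mathcal N$. In the minimum, $Y$ gives a value at most $Q(Y(t))+\gamma/2$. An orbit $X$ with $\|v-G(X)\|_t\ge2R$ gives at least $M+R$, so it is not a minimizer. For any other $X$, the number $x=\|G(X)-G(Y)\|_t$ is at most $3R$, and by (11) the value is at least $Q(Y(t))+x/4-\gamma/2$. A minimizer therefore has $x\le4\gamma$ and $\|v-G(X)\|_t\le R/2$. For $v=G(Y)$, the same bounds with $\gamma=0$ give $K[G(Y)]=Q(Y)$.

Now take $v,v'\in\mathcal N$, put $d=v+K[v]$ and $d'=v'+K[v']$, and let $\Delta$ also denote their differences.

- If $\|\Delta v\|_t\le R/2$, then $|\Delta K(t)|\le\frac12\|\Delta v\|_t$, because $\varphi$ has slope $\frac12$ on $[0,R]$.
- If $\|\Delta v\|_t>R/2$, the nearby orbits $Y,Y'$ have $\|\Delta G\|_t\ge R/4$. Detectability of $G+Q$ gives $\|\Delta(G+Q)\|_t\ge c>0$, with $c$ independent of $\gamma$. Since $\|d-(G+Q)(Y)\|_t\le(1+L)\gamma$, and likewise for $d'$, we get $\|\Delta d\|_t\ge c/2$ for small $\gamma$. As $K$ is bounded on $\mathcal N$, it follows that $|\Delta K(t)|\le C\|\Delta d\|_t$.

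In both cases $|\Delta K(t)|\le\frac12\|\Delta v\|_t+C\|\Delta d\|_t$. Together with $\Delta v=\Delta d-\Delta K$, this yields $|\Delta K(t)|\le L'\|\Delta d\|_t$ for some $L'$. The filter
$$K^\sharp[d](t)=\inf_{u\in\mathcal N}\big\{K[u](t)+L'\|d-u-K[u]\|_t\big\}$$
thus equals $K[v]$ when $d=v+K[v]$ and $v\in\mathcal N$. Put
$$U=U_2(I+K)U_1,\qquad V=U_1^{-1}(I-K^\sharp)U_2^{-1}.$$
Then $U$ has the required carrier, and $VUv=v$ whenever $U_1v\in\mathcal N$.

Finally, let $|s|\le s_0$ and $\operatorname{dist}(X,\mathcal A)\le s_0$ at all times. Given $t$, take $Y\in\Omega$ with $Y(t)$ nearest to $X(t)$. Gronwall's inequality on $[t-T,t]$ gives $\|v-y_1(Y)\|_t\le C_Ts_0+Ce^{-\mu T}$. Choosing $T$ large and then $s_0$ small puts $U_1v$ in $\mathcal N$. This completes the proof of the theorem. ∎

We now apply the theorem to the two examples of [7], with the parameters used there. The first consists of Chua's circuit and the Murali-Lakshmanan-Chua (MLC) circuit.

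**drive:**
$$\dot y_1=\alpha\big(y_2-y_1-g_1(y_1)+\epsilon(v-y_1)\big),\quad \dot y_2=y_1-y_2+y_3,\quad \dot y_3=-\beta y_2. \tag{12}$$

*non-autonomous auxiliary system:*
$$\dot z_1=z_2-g_2(z_1)+\epsilon(y_1-z_1),\qquad \dot z_2=-\sigma z_2-z_1+F\sin\omega t. \tag{13}$$

Here $\alpha=10$, $\beta=14.87$, $\epsilon=1.3$, $\sigma=1.015$, $F=0.15$ and $\omega=0.75$. The functions $g_1,g_2$ are odd, continuous and piecewise linear, with breaks at $\pm1$. Their inner and outer slopes are $-1.27,-0.68$ for $g_1$ and $-1.02,-0.55$ for $g_2$.

To check (3), let $\delta_1,\delta_2,\delta_3$ be the differences of the $y$ variables for two inputs. We add a cross term to the Lyapunov function of [7]:
$$W=\frac{\delta_1^2}{2\alpha}+\frac{\delta_2^2}2+\frac{\delta_3^2}{2\beta}-\chi\delta_2\delta_3 .$$
Then
$$\dot W\le-(\delta_1-\delta_2)^2-0.03\,\delta_1^2-\chi\big(\delta_3^2+(\delta_1-\delta_2)\delta_3-\beta\delta_2^2\big)+\epsilon\,\delta_1(v-v').$$
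For small $\chi>0$, $W$ is positive definite and the quadratic form in $\delta$ on the right is negative definite. For (13),
$$\tfrac12\tfrac{d}{dt}|\delta_z|^2\le-0.28|\delta_z|^2+\epsilon|\delta_z||\delta_1| . \tag{14}$$
These inequalities give (3) for all small $\mu$, and we take $\mu<0.28$. Comparison with the zero solution, with the forcing treated as an input, gives boundedness.

**Corollary.** *For (12)–(13) and any compact invariant set $\mathcal A$, a link exists for each of the keys*
$$q(y)z_1^m\ \ (m\ge2),\qquad q(y)z_1z_2,\qquad y_2^kz_1\ \ (k\ge1),$$
*where $q$ is any polynomial.*

This covers all the nonlinear keys named in [7], namely $z_1^2$, $y_2z_1$, $y_2z_1^2$, $y_2^2z_1$, $y_2^3z_1$ and $y_2y_3z_1z_2$.

*Proof.* Since $E$ is empty, we need only prove (6). If it fails, there are pairs of orbits and times with $\|\Delta H\|_t/\|\delta\|_t\to0$. By moving to earlier times, we may assume $\|\delta\|_t\le2|\delta(t)|$. Shift by whole periods, divide $\delta$ by $|\delta(t)|$, and pass to a subsequence. We obtain limit orbits $X,X'$, a time $t_*$, and a limit difference $\xi$ with
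$$|\xi(t_*)|=1,\qquad |\xi(t)|\le2e^{\mu(t_*-t)}\quad(t\le t_*).$$
On $t\le t_*$ there are two possibilities:

- *Secant case:* $X\neq X'$, $\xi$ is a multiple of $X-X'$, and $\Delta H=0$.
- *Tangent case:* $X=X'$, $\nabla H\cdot\xi=0$, and $\xi$ solves the variational equation off the planes $y_1=\pm1$, $z_1=\pm1$.

It suffices to show that $\xi_{y_1}=0$ on some interval. The equations for $y$ then give $\xi_y=0$ there, and hence at all times. By (14), $|\xi(t_*)|\le2e^{(\mu-0.28)(t_*-t)}\to0$ as $t\to-\infty$, a contradiction.

We first show that $i$ is not in the rational span $\mathcal F$ of the eigenvalues of the linear pieces. Ten times the Chua eigenvalues are the roots of
$$x^3-17x^2+217x-40149,\qquad x^3+42x^2+807x+47584 .$$
Each cubic is increasing, with its real root in $(38,39)$ or $(-47,-46)$ respectively. So each is irreducible with Galois group $S_3$. The MLC eigenvalues are nonreal and lie in $\mathbb Q(\sqrt{-138391})$ or $\mathbb Q(\sqrt{-157191})$, and neither field is $\mathbb Q(i)$. As a Galois module, $\mathcal F$ is therefore a sum of trivial modules, two-dimensional irreducible modules, and the sign modules of these two fields. It cannot contain the line $\mathbb Qi$.

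No orbit stays on a switching plane during an interval. If $y_1\equiv\pm1$, then $y_2\equiv\mp0.27$, while the other two equations force $y_2=0$. If $z_1\equiv\pm1$, then (13) forces the exponent $i\omega$ to occur in $y_1$, which is impossible since $i\omega\notin\mathcal F$. So there is an interval before $t_*$ on which both orbits avoid the planes.

On this interval $y$ is an exponential sum with exponents in $\mathcal F$, and
$$z_j=\tilde z_j+A_je^{i\omega t}+\bar A_je^{-i\omega t},$$
where $\tilde z_j$ is also such a sum. In the tangent case, so is $\xi$. Since $i\omega\notin\mathcal F$, we may compare the coefficients of the different harmonics of $e^{i\omega t}$. We also use that a product of nonzero exponential sums is nonzero.

The amplitudes are
$$A_1=\frac{F}{2iD},\qquad A_2=(b+i\omega)A_1,\qquad D=(b+i\omega)(\sigma+i\omega)+1 .$$
The slope $b$ is $0.28$ or $0.75$, so $D$ is $0.7217+0.97125i$ or $1.19875+1.32375i$. The ratio of the two values of $A_1$ lies in $\mathbb Q(i)$ and has argument about $5.5^\circ$. No power of it is real, because the only roots of unity in $\mathbb Q(i)$ are $\pm1,\pm i$. The ratio of the two values of $A_1A_2$ has argument about $13.4^\circ$, so it is not real either.

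Consider the secant case, and write $q=y_2^k$ for the third family. The top harmonic of $\Delta H=0$ leaves two alternatives. Either $q(y)\equiv q(y')\equiv0$, and then $\Delta y_1=0$. Or the slopes agree and $q(y)\equiv q(y')\not\equiv0$. In the latter event, for the first family the next harmonic gives $\Delta z_1=0$. For the second family it gives $A_1\Delta z_2+A_2\Delta z_1=0$, so $\Delta z=0$ because $A_2/A_1$ is not real. In both families $\Delta y_1=0$ follows.

For the third family we are left with $\Delta y_1=-y_2^k\Delta z_1$ and $y_2'=\pm y_2\not\equiv0$. The exponents of $y_2=-\dot y_3/\beta$ are Chua eigenvalues.

- If $y_2'=y_2$, then $\Delta y_1$ is constant, so the exponents of $\Delta z_1$ are zero or nonreal. If $\Delta y_1\ne0$, both $y_2$ and $\Delta z_1$ must be single real exponentials. Then $\Delta z_1$ is constant and so is $y_2$, which is impossible. Hence $\Delta y_1=0$.
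- If $y_2'=-y_2$, each exponent $\lambda$ of $y_2$ occurs in $\Delta y_1$ and in $\Delta z_1$. Indeed, the transfer factors $\lambda^2+\lambda+\beta$ and $\lambda+\sigma$ are nonzero, since $\lambda$ has degree three. Also, $\Delta y_1$ has no other nonzero exponents. Choose a generic real-linear functional on $\mathbb C$ whose maximum $m_0$ over these $\lambda$ is positive. On the exponents of $y_2^k\Delta z_1$ it reaches at least $(k+1)m_0$, but on those of $\Delta y_1$ it is at most $m_0$. So this case cannot occur.

In the tangent case, the top harmonic gives $\nabla q\cdot\xi_y=0$. For the first two families, the next harmonic gives $q\xi_{z_1}=0$ or $q\xi_z=0$ respectively, and $\xi_{y_1}=0$ follows. For the third family we have $y_2^{k-1}\xi_{y_2}=0$. If $\xi_{y_2}=0$, the variational equation gives $\xi_y=0$. Otherwise $y_2=0$ and $k\ge2$, and $\nabla H\cdot\xi=0$ reads $\xi_{y_1}=0$. ∎

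The second example of [7] keeps the drive (12) and uses a Lorenz system.

*autonomous auxiliary system:*
$$\dot z_1=10(z_2-z_1),\quad \dot z_2=28y_1-z_2-y_1z_3,\quad \dot z_3=y_1z_2-2.666\,z_3. \tag{15}$$

The rotation terms cancel in the derivative of $z_2^2+z_3^2$, so bounded $y_1$ gives bounded $z$. The differences of $(z_2,z_3)$ then satisfy an inequality of the form (14), and $z_1$ is a stable lag of $z_2$. Thus (3) holds. The free drive has three nondegenerate equilibria, at $y_1=0$ and $y_1=\pm y_*$, where $y_*=59/32$.

For every value of $y_1$, the drive has a rest state with a constant message:
$$s=\frac{y_1+g_1(y_1)}{1.3},\qquad z_1=\frac{28y_1}{1+y_1^2/2.666}. \tag{16}$$
The transmitter of [7] uses the key $z_1$ and sends $d=y_1+s+z_1$. Substituting (16) gives, to three decimals,
$$d(1.75)=24.531,\qquad d(y_*)=24.535,\qquad d(1.8)=24.540 .$$
So some rest state with $1.75<y_1<1.8$ sends exactly the same signal as the equilibrium $y_*$. Its message lies between $-0.024$ and $-0.010$, while that of the equilibrium is zero. No receiver can distinguish the two. This does not contradict the simulations in [7], which follow a chaotic orbit, but it rules out global recovery with that transmitter.

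The key $z_1$ does satisfy the order condition. By (iii), replacing the static addition of the key by a filter gives exact recovery of all bounded messages, with a carrier arbitrarily close to $y_1+z_1$. We have not decided whether $y_1+z_1$ itself is detectable in this example.

For the key $z_1^2$, the function $H$ vanishes at the middle equilibrium and is positive at both outer ones. If $\mathcal A$ contains all three, then by (ii) no link exists, however the filters are designed.

In conclusion, the usable keys for an unaltered self-synchronizing drive are characterized by detectability and, for messages of arbitrary size, by the order of the equilibria. Whenever these conditions hold, feed-forward filters give global exponential synchronization and exact recovery with the prescribed compound carrier. The result is an existence theorem: the number of stages and the noise constant in (5) may be large, and we have not optimized them. It concerns synchronization and recovery only. Secrecy is a separate question [21], and none is claimed here.

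&nbsp;

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] K. M. Cuomo and A. V. Oppenheim, Phys. Rev. Lett. **71**, 65 (1993).

[3] C. W. Wu and L. O. Chua, Int. J. Bifurcation Chaos **3**, 1619 (1993).

[4] L. Kocarev and U. Parlitz, Phys. Rev. Lett. **74**, 5028 (1995).

[5] T. L. Carroll, J. F. Heagy and L. M. Pecora, Phys. Rev. E **54**, 4676 (1996).

[6] K. Murali and M. Lakshmanan, Phys. Rev. E **56**, 251 (1997).

[7] K. Murali and M. Lakshmanan, *Secure communication using compound signal from generalized synchronizable chaotic systems*, arXiv preprint (1997); Phys. Lett. A **241**, 303 (1998).

[8] N. F. Rulkov, M. M. Sushchik, L. S. Tsimring and H. D. I. Abarbanel, Phys. Rev. E **51**, 980 (1995).

[9] U. Feldmann, M. Hasler and W. Schwarz, Int. J. Circuit Theory Appl. **24**, 551 (1996).

[10] G. Grassi and S. Mascolo, IEEE Trans. Circuits Syst. I **46**, 1135 (1999).

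[11] T.-L. Liao and N.-S. Huang, IEEE Trans. Circuits Syst. I **46**, 1144 (1999).

[12] M. Boutayeb, M. Darouach and H. Rafaralahy, IEEE Trans. Circuits Syst. I **49**, 345 (2002).

[13] F. Takens, Lecture Notes in Math. **898**, 366 (1981).

[14] V. Andrieu and L. Praly, SIAM J. Control Optim. **45**, 432 (2006).

[15] D. C. Youla, J. J. Bongiorno and C. N. Lu, Automatica **10**, 159 (1974).

[16] Y. Gutman, L. Jin and M. Tsukamoto, *A Lipschitz refinement of the Bebutov-Kakutani dynamical embedding theorem*, arXiv:1809.02039.

[17] Y. Zhang, R. Wang and I. R. Manchester, *Robustly invertible nonlinear dynamics and the BiLipREN*, arXiv:2607.10026.

[18] E. J. McShane, Bull. Amer. Math. Soc. **40**, 837 (1934).

[19] S. Boyd and L. O. Chua, IEEE Trans. Circuits Syst. **32**, 1150 (1985).

[20] E. D. Sontag and Y. Wang, Systems Control Lett. **29**, 279 (1997).

[21] G. Alvarez and S. Li, Int. J. Bifurcation Chaos **16**, 2129 (2006).
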